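\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}
\newcommand{\tH}{\mathbb H}\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\Gamma}\newcommand{\HH}{\mathrm H}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sE}{\mathcal E}\newcommand{\sR}{\mathcal R}
\newcommand{\sI}{\mathcal I}\newcommand{\sS}{\mathcal S}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{The Eisenstein cycles and Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_\Ga$ be a modular curve, congruence or not, lying above $X(2)$.
Banerjee and Merel write its Eisenstein cycles as sums of modular symbols, with
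coefficients built from Kloosterman zeta functions, and deduce torsion criteria for
cuspidal divisors. We give a short proof. The coefficients are the jumps of a single
function across the edges of the dessin d'enfant, and Cauchy's theorem on the faces
shows that the periods of the cycle vanish. The Kloosterman zeta functions are handled
by Green's formula, without meromorphic continuation. The statements as printed need
some corrections, which we make and justify by two examples.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\Ga\subset\Ga(2)$ have finite index and contain $-\mathrm{Id}$. Write
$Y_\Ga=\Ga\backslash\tH$, and let $X_\Ga$ be its compactification, with Jacobian
$J_\Ga$. The set $\partial_\Ga$ of cusps splits into $\partial^+_\Ga$, lying above the
cusps $0,\infty$ of $X(2)$, and $\partial^-_\Ga$, lying above the cusp $1$.
Let $D=\sum_j m_j[j]$ be a cuspidal divisor of degree $0$. Its \emph{Eisenstein class}
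is the element of $\HH_1(X_\Ga,\partial_\Ga;\R)$ which has boundary $D$ and is
annihilated by all holomorphic differentials. This class is rational exactly when $D$
is torsion in $J_\Ga$ (see for instance \cite[Proposition 5.1]{Ti}).

For congruence subgroups $D$ is always torsion, by Manin and Drinfeld \cite{Ma,Dr}. For
other groups there are criteria of Scholl \cite{Sc}, Murty--Ramakrishnan \cite{MR} and
Burrin \cite{Bu}. Banerjee and Merel \cite{BM}, continuing \cite{Me,BM18}, give a formula
for the Eisenstein class itself. We reprove their formula and the criteria they draw
from it.

For $g\in\Ga\backslash\Ga(2)$, let $\xi^+(g)$ and $\xi^-(g)$ be the images in $X_\Ga$ of
the geodesics from $g0$ to $g\infty$ and from $g(1)$ to $g(-1)$. The $\xi^\pm(g)$ form a
basis of $\HH_1(X_\Ga-\partial_\Ga^\mp,\partial_\Ga^\pm;\Z)$ (lemma \ref{faces}), which we
thereby identify with $\Z[\Ga\backslash\Ga(2)]$. The boundary $\delta$ of a path is its end
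minus its origin. For $k\in\partial_\Ga^\mp$, let $\lambda^\pm(k)$ be the class of a small
counterclockwise loop around $k$, and extend $\lambda^\pm$ linearly.

For each cusp $j$, choose $\sigma_j\in\SL_2(\Z)$ with $\sigma_j\infty\in j$. Let $\Ga_j$ be
the stabilizer of $\sigma_j\infty$ in $\Ga$, and $w_j$ the width of $j$ relative to
$\SL_2(\Z)$. For the cusp $\infty$, take $\sigma_\infty=\mathrm{Id}$ and write $w=w_\infty$.
Put $e(z)=e^{2\pi iz}$. The Kloosterman zeta functions are
\[
\phi_{j,r}(s)=\sum_{\gamma\in\Ga_j\backslash\Ga/\Ga_\infty,\ c\neq0}
\frac{e(rd/cw)}{|c|^{2s}}\qquad(r\ge1,\ s>1),
\]
where $(c,d)$ is the lower row of $\sigma_j^{-1}\gamma$. For $z\in\tH$, set
\begin{equation}\label{defS}
\sS_D(z)=\frac{m_\infty z}{w}+\frac{2\pi i}{w}\sum_{r\ge1}a_r\,e(rz/w),
\qquad a_r=\lim_{s\to1^+}\sum_j\frac{m_j}{w_j}\phi_{j,r}(s).
\end{equation}
If $x\in\PP^1(\Q)$ and $m_{\Ga x}=0$, let $\sS_D(x)$ be the limit of $\sS_D$ along a geodesic
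ending at $x$. We prove in section \ref{periods} that all these limits exist and that
$h_D=\im\sS_D$ is $\Ga$-invariant.

For $D^\pm$ of degree $0$ supported on $\partial_\Ga^\pm$, put
\[
F_{D^+}(g)=\sS_{D^+}(g(-1))-\sS_{D^+}(g(1)),\qquad
F_{D^-}(g)=\sS_{D^-}(g\infty)-\sS_{D^-}(g0),
\]
and define a complex class $\sE_{D^\pm}$ and real classes $\sR_{D^\pm}$, $\sI_{D^\pm}$ by
\[
\sE_{D^\pm}=\sum_{g\in\Ga\backslash\Ga(2)}F_{D^\pm}(g)\,\xi^\pm(g)
=\sR_{D^\pm}+\frac1{2\pi i}\sI_{D^\pm}.
\]

\begin{theorem}\label{main}
Let $D=D^\pm$.
\begin{enumerate}
\item[(a)] Both $\sE_D$ and $\sR_D$ have boundary $\mp D$.
\item[(b)] One has $\sI_D=\mp2\pi\sum_{k\in\partial_\Ga^\mp}h_D(k)\lambda^\pm(k)$.
\item[(c)] If $\omega$ is a meromorphic differential on $X_\Ga$ whose poles are simple and lie
in $\partial_\Ga^\mp$, then
\[
\int_{\sE_D}\omega=0\qquad\text{and}\qquad
\int_{\sR_D}\omega=\pm2\pi\sum_{k\in\partial_\Ga^\mp}h_D(k)\Res_k\omega .
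\]
\end{enumerate}
\end{theorem}

In particular, the image of $\mp\sR_D$ in $\HH_1(X_\Ga,\partial_\Ga;\R)$ is the Eisenstein
class of $D$. Let $J_\Ga^\mp$ be the generalized Jacobian with modulus $\partial_\Ga^\mp$.

\begin{theorem}\label{MD}
Let $D=D^\pm$.
\begin{enumerate}
\item[(a)] The divisor $D$ is torsion in $J_\Ga^\mp$ exactly when all the $F_D(g)$ are
rational. Its order is then their least common denominator.
\item[(b)] The divisor $D$ is torsion in $J_\Ga$ exactly when
$\sR_D\in\Q[\Ga\backslash\Ga(2)]+\lambda^\pm(\R[\partial_\Ga^\mp])$, or equivalently when
$\sE_D\in\Q[\Ga\backslash\Ga(2)]+\lambda^\pm(\C[\partial_\Ga^\mp])$.
\end{enumerate}
\end{theorem}

These are theorems 1 and 2 of \cite{BM}, for the same groups, divisors and differentials.
They differ from the text of \cite{BM} in three places where that text cannot hold
literally. Section \ref{examples} gives counterexamples for (i) and (iii).

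(i) The definition of $\sS_D$ in \cite{BM} uses $\Ga_j\backslash\Ga/\Ga_j$, omits the widths
and the linear term, and has a different constant factor. Formula \eqref{defS} gives
$\sS_D$ the meaning it has in \cite[\S6]{BM}: the boundary value of a primitive of the
weight $2$ Eisenstein series of $D$.

(ii) In \cite{BM}, $\sE_D$ and its real part are said to have opposite boundaries. The proof
there arrives at $-D^\pm$ for both. This agrees with (a), since \cite[\S4]{BM} gives
$\delta\xi^-$ the sign opposite to ours.

(iii) In \cite{BM}, the vanishing in (c) is stated for $\sR_D$. It always holds for $\sE_D$,
and it holds for $\sR_D$ and all $\omega$ if and only if $\sI_D=0$. Similarly, the second
torsion criterion is stated there for $\sE_D$ with $\R[\partial_\Ga^\mp]$ in place of
$\C[\partial_\Ga^\mp]$.

The proof in \cite{BM} goes through a formula for the Petersson product, an orthogonality
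statement, the intersection pairing between the two mixed homology groups and the
uniformization of generalized Jacobians. It also relies on Selberg's continuation of
Eisenstein series, Goldstein's Kronecker limit formula and Scholl's $q$-expansion. We use
none of these. Our one existence theorem is Riemann's, for harmonic functions with
logarithmic singularities. Theorem \ref{main} comes down to the following remark. The paths
$\xi^\pm(g)$ cut $X_\Ga$ into discs, each containing one possible pole of $\omega$. On each
disc, the primitive of $d\sS_D$ which vanishes at that point cancels the pole, so Cauchy's
theorem applies.

\section{Preliminaries and previous work}\label{prelim}

Write $z=t+iy$. For $x=-d/c\in\PP^1(\Q)$ in lowest terms, lying in the cusp $j$, put
\[
\mu(x)=m_j/w_j,\qquad y_x(z)=y/|cz+d|^2 .
\]
If $\sigma\in\SL_2(\Z)$ and $\sigma\infty=x$, then $y_x(z)=\im\sigma^{-1}z$, and
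$q_j=e(\sigma^{-1}z/w_j)$ is a local parameter at $j$. The horodiscs $\{y_x>1\}$ are permuted
by $\SL_2(\Z)$. They are pairwise disjoint, because $y_\infty y_x\le1$ for $x\ne\infty$.

Since $\deg D=0$, Riemann's theorem \cite[\S II.4]{FK} provides a real harmonic function $h$
on $Y_\Ga$ such that $h+\frac{m_j}{2\pi}\log|q_j|$ extends harmonically across each cusp $j$.
On $\tH$ we can write $h=\im P$ with $P$ holomorphic. As $h-\mu(x)y_x$ is a harmonic function
of $q_j$ on the whole unit disc, we have
\begin{equation}\label{local}
P(\sigma z)=\mu(x)z+\sum_{r\ge0}b_r(\sigma)\,e(rz/w_j)\qquad(z\in\tH).
\end{equation}
Write $b_r=b_r(\mathrm{Id})$, and adjust $h$ and $P$ by constants so that $b_0=0$.

Because $h$ is $\Ga$-invariant, $p(\gamma)=P(\gamma z)-P(z)$ is a real constant for each
$\gamma\in\Ga$, and $p:\Ga\to\R$ is a homomorphism. By \eqref{local}, $dP$ descends to a
differential on $X_\Ga$ with at most simple poles, and residue $m_j/2\pi i$ at $j$. (The form
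$2\pi i\,dP$ is the canonical differential of the third kind of $D$.) If $\mu(x)=0$, then $P$
tends to $P(x):=b_0(\sigma)$ along every geodesic ending at $x$.

Several ingredients below have earlier sources. The basis in lemma \ref{faces} is due to
Merel \cite{Me}. Proposition \ref{SP} is an integrated form of Scholl's expansion \cite{Sc};
see also \cite[\S3]{Bu}. In proving it we borrow from Colin de Verdi\`ere \cite{CdV} the idea of
comparing an Eisenstein series with a truncation of $y^s$. Cutting a surface and integrating
a primitive along the cuts is Riemann's method for the reciprocity laws
\cite[Chapter 2, \S2]{GH}. Primitives on the faces of the dessin occur in \cite[\S5]{BM},
where they are paired with $\bar\omega$ to compute a Petersson product; we pair them with
$\omega$ instead. The link between torsion and rational periods in section \ref{torsion} is
classical, and is also the starting point of \cite{Bu}.

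\section{Mixed homology groups}\label{mixed}

Fix a sign. Let $G$ be the graph on $X_\Ga$ with vertex set $\partial_\Ga^\pm$ and edges
$\xi^\pm(g)$. It is the dessin d'enfant for the sign $+$, and the dual graph for the sign $-$.
Put $(\alpha,\beta)=(1,-1)$ for the sign $+$, and $(\alpha,\beta)=(0,\infty)$ for the sign $-$.
Thus $\xi^\mp(g)$ runs from $\Ga g\alpha$ to $\Ga g\beta$.

\begin{lemma}\label{faces}
The components of $X_\Ga-G$ are discs, each containing exactly one cusp
$k\in\partial_\Ga^\mp$; call them the faces $\Phi_k$. The path $\xi^\mp(g)$ meets $G$ once. It
crosses $\xi^\pm(g)$ from right to left for the sign $+$, and from left to right for the sign
$-$. The $\xi^\pm(g)$ form a basis of $\HH_1(X_\Ga-\partial_\Ga^\mp,\partial_\Ga^\pm;\Z)$, and for
every function $\kappa:\partial_\Ga^\mp\to\C$,
\begin{equation}\label{loops}
\sum_k\kappa(k)\lambda^\pm(k)
=\pm\sum_g\bigl(\kappa(\Ga g\beta)-\kappa(\Ga g\alpha)\bigr)\,\xi^\pm(g).
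\end{equation}
\end{lemma}

\begin{proof}
The ideal quadrangle with vertices $-1,0,1,\infty$ is a fundamental domain for $\Ga(2)$. Its
diagonals meet only at $i$, with the stated orientations. On the sphere $X(2)$, one diagonal
becomes a simple arc joining two cusps. The other becomes a simple closed curve through the
third cusp, crossing the arc once. The complement of either therefore consists of discs with
one cusp each. The same holds on $X_\Ga$, since a connected finite cover of a disc, unramified
outside one point, is a disc with a single point above it.

It follows that $X_\Ga-\partial_\Ga^\mp$ retracts by deformation onto $G$, which gives the
basis. The retraction takes $\lambda^\pm(k)$ to the boundary of $\Phi_k$, that is, to the sum of
the edges having $\Phi_k$ on their left minus the sum of those having it on their right. This
is \eqref{loops}.
\end{proof}

\section{Periods of Eisenstein series}\label{periods}

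\begin{prop}\label{SP}
The limits $a_r$ exist, and $\sS_D=P$. In particular $h_D=h$, and for $D=D^\pm$ one has
$F_D(g)=P(g\beta)-P(g\alpha)=\int_{\xi^\mp(g)}dP$.
\end{prop}

\begin{proof}
Let $1<s\le2$, $\varepsilon=s(s-1)$ and $\Delta=y^2(\partial_t^2+\partial_y^2)$. The absolutely
convergent Eisenstein series
\[
E_s=\sum_{x\in\PP^1(\Q)}\mu(x)\,y_x^s
\]
is $\Ga$-invariant and satisfies $\Delta E_s=\varepsilon E_s$. Fix a smooth function $\chi(y)$
equal to $0$ for $y\le1$ and to $1$ for $y\ge2$. Put $\psi_s(y)=\chi(y)(y^s-y)$, and consider
the smooth function on $Y_\Ga$
\[
v=E_s-h-\sum_x\mu(x)\,\psi_s(y_x).
\]
At each point, the last sum has at most one nonzero term. We show that $\nabla v\to0$ in $L^2$
as $s\to1$.

Where some $y_x\ge2$, we have $(\Delta-\varepsilon)v=\varepsilon(h-\mu(x)y_x)$, and
$h-\mu(x)y_x$ is bounded there by \eqref{local}. On the rest of $Y_\Ga$, which is relatively
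compact, $h$ is bounded. Moreover $\psi_s$ and $\psi_s''$ are $O(s-1)$ on $[1,2]$. Hence
$|(\Delta-\varepsilon)v|\le C\varepsilon$ on $Y_\Ga$, with $C$ independent of $s$, and so
\[
-v\,\Delta v\le-\varepsilon v^2+C\varepsilon|v|\le C^2\varepsilon/4 .
\]
Green's formula then gives
\begin{equation}\label{energy}
\int_{Y_\Ga}|\nabla v|^2\,dt\,dy\le\frac{C^2\varepsilon}{4}\int_{Y_\Ga}\frac{dt\,dy}{y^2}
=O(s-1),
\end{equation}
provided that, for fixed $s$, the boundary terms at the cusps tend to $0$. To check this, write,
for $\sigma\infty=x$ and $y\ge2$,
\[
v(\sigma z)=\sum_{x'\ne\infty}\mu(\sigma x')\,y_{x'}(z)^s-\bigl(h(\sigma z)-\mu(x)y\bigr).
\]
The sum is $O_s(y^{1-s})$, because $\sum_d|cz+d|^{-2s}=O_s((cy)^{1-2s})$ for $c\geq1$. Its
$y$-derivative is $O_s(y^{-s})$, because $|\partial_yy_{x'}|\le y_{x'}/y$. The second term is
bounded, with exponentially small derivative, by \eqref{local}. So $v\,\partial_yv\to0$
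uniformly as $y\to\infty$ in this coordinate, and \eqref{energy} holds.

The rectangle $0<t<w$, $1<y<2$ embeds in $Y_\Ga$, and on it $\partial_tv=\partial_t(E_s-h)$. Let
$r\ge1$. Integration by parts in $t$, the Cauchy--Schwarz inequality and \eqref{energy} give
\begin{equation}\label{compare}
\lim_{s\to1^+}\int_1^2\!\!\int_0^w(E_s-h)\,e(-rt/w)\,dt\,dy=0 .
\end{equation}
By \eqref{local}, the inner integral for $h$ is $\frac{w}{2i}b_re^{-2\pi ry/w}$. The map
$\gamma\mapsto\gamma^{-1}\sigma_j\infty=-d/c$ identifies the double cosets in $\phi_{j,r}$ with
the rational numbers in the cusp $j$, modulo $w$. So the inner integral for $E_s$ unfolds to
\[
\Bigl(\sum_j\frac{m_j}{w_j}\phi_{j,r}(s)\Bigr)
\int_{\R}\frac{y^s\,e(-rt/w)}{(t^2+y^2)^s}\,dt .
\]
As $s\to1$, the last integral tends to $\pi e^{-2\pi ry/w}$, uniformly for $1\le y\le2$. Thus
\eqref{compare} says that $a_r$ exists and equals $wb_r/2\pi i$. Comparing \eqref{defS} with
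\eqref{local}, we get $\sS_D=P$.
\end{proof}

\section{Proof of theorem \ref{main}}\label{proof}

The poles of $dP$ are vertices of $G$, and the faces are discs. We can therefore define a
holomorphic function $f$ on $X_\Ga-G$ by
\[
f(z)=\int_k^z dP\qquad(z\in\Phi_k).
\]
It extends across each open edge from either side. The two extensions have the same
differential, so they differ by a constant. Evaluate this constant at the point where
$\xi^\mp(g)$ crosses $\xi^\pm(g)$, integrating along the two halves of $\xi^\mp(g)$. By lemma
\ref{faces} and proposition \ref{SP},
\begin{equation}\label{jump}
f_{\rm left}-f_{\rm right}=\mp F_D(g)\qquad\text{along }\xi^\pm(g).
\end{equation}

\emph{Proof of (a).} Go once counterclockwise around a vertex $j$, on a small circle. The
continuous variation of $f$ is $\oint dP=m_j$. Since $f$ returns to its initial value, its jumps
add up to $-m_j$. Edges leaving $j$ are crossed from right to left, and edges arriving at $j$
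from left to right. So by \eqref{jump} the jumps add up to $\pm$ the coefficient of $[j]$ in
$\delta\sE_D$. Hence $\delta\sE_D=\mp D$, and taking real parts gives $\delta\sR_D=\mp D$.

\emph{Proof of (b).} We have $\sI_D=-2\pi\im\sE_D$ and
$\im F_D(g)=h(\Ga g\beta)-h(\Ga g\alpha)$. Apply \eqref{loops} with $\kappa=h$.

\emph{Proof of (c).} On $\Phi_k$, the form $\omega$ has at most a simple pole, at $k$, and
$f(k)=0$. So $f\omega$ is holomorphic on every face. Remove the discs $|q_j|<\rho$ around the
vertices, apply Cauchy's theorem to $f\omega$ on what remains of each face, and add the results.
Near a vertex $j$, the edges are radial in the coordinate $q_j$, the form $\omega$ is
holomorphic, and $f=O(|\log|q_j||)$ on each sector. The circular arcs therefore contribute
$O(\rho|\log\rho|)$. Each edge is traversed once from each side. Letting $\rho\to0$, we get
\[
0=\sum_g\int_{\xi^\pm(g)}(f_{\rm left}-f_{\rm right})\,\omega=\mp\int_{\sE_D}\omega .
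\]
Consequently $\int_{\sR_D}\omega=-\frac1{2\pi i}\int_{\sI_D}\omega$, which by (b) equals
$\pm2\pi\sum_kh(k)\Res_k\omega$. \qed

\medskip
The residues of $\omega$ are arbitrary subject to having sum $0$. So $\int_{\sR_D}\omega$ vanishes
for all $\omega$ only if $h$ is constant on $\partial_\Ga^\mp$, and then $\sI_D=0$ by
\eqref{loops}. Conversely, $\sI_D=0$ gives $\sR_D=\sE_D$. This proves the equivalence stated in
(iii) of the introduction.

\section{Manin--Drinfeld properties and generalized Jacobians}\label{torsion}

We prove theorem \ref{MD}. Recall that $J_\Ga^\mp(\C)$ is the group of divisors of degree $0$
disjoint from $\partial_\Ga^\mp$, modulo the divisors of functions taking one and the same
nonzero value at all points of $\partial_\Ga^\mp$ \cite[Chapter V]{Se}. Let
$V\subset\PP^1(\Q)$ be the preimage of $\partial_\Ga^\mp$. We need two remarks.

First, \emph{a function on $V$ which takes equal values at $g\alpha$ and $g\beta$, for every
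$g\in\Ga(2)$, is constant.} Indeed, these pairs cover $V$. The group $\Ga(2)/\{\pm1\}$ is
generated by $A:z\mapsto z+2$ and $B:z\mapsto z/(2z+1)$. The pair of $g$ meets those of $gA$ and
$gB$, because $A(-1)=B(-1)=1$, $A\infty=\infty$ and $B0=0$.

Second, \emph{$nD$ is principal exactly when $np(\Ga)\subset\Z$, and it is then the divisor of
$e(nP)$.} Indeed, if $np(\Ga)\subset\Z$, then $e(nP)$ is $\Ga$-invariant, and has divisor $nD$ by
\eqref{local}. Conversely, if $\varphi$ has divisor $nD$, then $\log|\varphi|+2\pi nh$ is harmonic
on $X_\Ga$, hence constant. So $e(nP)$ is a constant multiple of $\varphi$, and is
$\Ga$-invariant.

\emph{Proof of (a).} By the second remark, $nD$ vanishes in $J_\Ga^\mp$ exactly when
$np(\Ga)\subset\Z$ and $nP$ is constant modulo $\Z$ on $V$. The latter condition implies the
former, since $p(\gamma)=P(\gamma x)-P(x)$ for $x\in V$. By the first remark, it amounts to
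$nF_D(g)\in\Z$ for all $g$.

\emph{Proof of (b).} As $\Ga$ is finitely generated, $D$ is torsion in $J_\Ga$ exactly when
$p(\Ga)\subset\Q$. This means that, for $x\in V$, the class of $\re P(x)$ modulo $\Q$ depends only
on $\Ga x$. Equivalently, $\re P(x)-\kappa(\Ga x)$ is constant modulo $\Q$ on $V$ for some
$\kappa:\partial_\Ga^\mp\to\R$. By the first remark, this says that
\[
\re F_D(g)-\bigl(\kappa(\Ga g\beta)-\kappa(\Ga g\alpha)\bigr)\in\Q\qquad\text{for all }g,
\]
which by \eqref{loops} is the condition on $\sR_D$. The condition on $\sE_D$ is equivalent to it
by theorem \ref{main}(b). \qed

\section{Two curves of genus zero}\label{examples}

These examples serve only to justify the corrections (i) and (iii).

\subsection*{The curve $X(2)$}
The group $\Ga(2)$ is normal in $\SL_2(\Z)$. For $\Ga=\Ga(2)$, the sums over
$\Ga_j\backslash\Ga/\Ga_j$ in \cite{BM} are therefore independent of $j$, and their combinations of
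degree $0$ vanish. Read literally, that definition gives $\sE_D=0$ for every $D$.

Now take $D^+=[\infty]-[0]$ and use \eqref{defS}. The series has period $2$, so only the linear
term contributes to $F_{D^+}(\mathrm{Id})=-1$, and $\delta\sE_{D^+}=-D^+$ as it should. The
Kloosterman sums are here Ramanujan sums, and give $a_r=-\frac4{\pi^2}\sum_{n\mid r}\frac1n$ for
odd $r$. These numbers do not tend to $0$, which is why $\sS_D(x)$ is defined as a boundary value.

\subsection*{A cover of degree $3$}
Choose the coordinate on $X(2)$ which takes the values $0,\infty,1$ at the cusps $\infty,0,1$. The
polynomial
\[
\tau^2(3-2\tau)=1-(\tau-1)^2(2\tau+1)
\]
is a Belyi map. It identifies the $\tau$-line with $X_\Ga$, for a subgroup $\Ga$ of index $3$ in
$\Ga(2)$. In the coordinate $\tau$, we have $\partial_\Ga^+=\{0,\frac32,\infty\}$ and
$\partial_\Ga^-=\{1,-\frac12\}$. Take
\[
D^+=[0]-[\infty],\qquad\varphi=\frac{\tau-1}{\tau+1/2},\qquad\omega=\frac{d\varphi}{\varphi}.
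\]
The form $\re\omega=d\log|\varphi|$ is exact on $X_\Ga-\partial_\Ga^-$. Its integral over
\emph{any} real class of boundary $-D^+$ is thus
$\log|\varphi(\infty)|-\log|\varphi(0)|=-\log2$. So no real class of boundary $D^+$ or $-D^+$
annihilates $\omega$, whatever definition of $\sS_D$ is adopted.

Here $h=-\frac1{2\pi}\log|\tau|$ up to a constant, and theorem \ref{main}(c) does give
\[
\int_{\sR_{D^+}}\omega=2\pi\bigl(h(1)-h(-\tfrac12)\bigr)=-\log2 .
\]
In particular $\sE_{D^+}$ is not real, although $D^+$ is principal. Complex coefficients are
therefore needed when theorem \ref{MD}(b) is stated for $\sE_D$.

\begin{thebibliography}{99}
\bibitem{BM18} D. Banerjee and L. Merel, \emph{The Eisenstein cycles as modular symbols},
J. London Math. Soc. 98 (2018); arXiv:1609.04140.
\bibitem{BM} D. Banerjee and L. Merel, \emph{The Eisenstein cycles and Manin--Drinfeld
properties}, arXiv:2204.06379 (2022). All references and corrections concern the arXiv text.
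\bibitem{Bu} C. Burrin, \emph{The Manin--Drinfeld theorem and the rationality of Rademacher
symbols}, J. Th\'eor. Nombres Bordeaux 34 (2022), 739--753.
\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Une nouvelle d\'emonstration du prolongement
m\'eromorphe des s\'eries d'Eisenstein}, C. R. Acad. Sci. Paris 293 (1981), 361--363.
\bibitem{Dr} V. G. Drinfeld, \emph{Two theorems on modular curves}, Funkcional. Anal. i
Prilo\v zen. 7 (1973), no. 2, 83--84.
\bibitem{FK} H. M. Farkas and I. Kra, \emph{Riemann surfaces}, 2nd ed., Springer, 1992.
\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.
\bibitem{Ma} Ju. I. Manin, \emph{Parabolic points and zeta functions of modular curves},
Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 19--66.
\bibitem{Me} L. Merel, \emph{L'accouplement de Weil entre le sous-groupe de Shimura et le
sous-groupe cuspidal de $J_0(p)$}, J. Reine Angew. Math. 477 (1996), 71--115.
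\bibitem{MR} V. K. Murty and D. Ramakrishnan, \emph{The Manin--Drinfeld theorem and Ramanujan
sums}, Proc. Indian Acad. Sci. Math. Sci. 97 (1987), 251--262.
\bibitem{Sc} A. J. Scholl, \emph{Fourier coefficients of Eisenstein series on non-congruence
subgroups}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 11--17.
\bibitem{Se} J.-P. Serre, \emph{Algebraic groups and class fields}, Springer, 1988.
\bibitem{Ti} D. Tiwari, \emph{Jacobian quotients and Eisenstein-type congruences on triangular
modular curves}, arXiv:2612.01909 (2026).
\end{thebibliography}
\end{document}
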